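\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Rfr}{\mathfrak{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Fourier transforms and spectral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skripka's theorem on the existence and recursive form of the higher order spectral shift functions is given a short proof, based on Duhamel's formula and Bochner's theorem. Koplienko's second order theorem is proved along the way.
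\end{abstract}

\maketitle

\section{Introduction}

The derivatives of $x\mapsto f(H_0+xV)$ are easiest to handle when $f$ is an exponential. We show that this case is all that is needed to construct the higher order spectral shift functions of \cite{ds,Skripka}. Throughout, $\Mcal$ is a von Neumann algebra on a separable Hilbert space $\Hcal$, with a normal faithful semi-finite trace $\tau$, and $\Lcal_q$ is the ideal of those $X\in\Mcal$ for which $\norm{X}_q^q=\tau(|X|^q)$ is finite. The operator $H_0=H_0^*$ is affiliated with $\Mcal$, the perturbation $V=V^*$ lies in $\Lcal_2$, and $H_x=H_0+xV$.

Write $\widehat\phi(t)=\int_\Reals e^{\ii st}\,d\phi(s)$ for a finite complex measure $\phi$. Let $\Wcal_p$ consist of the functions $f=\widehat\phi$ with $\int_\Reals|s|^p\,d|\phi|(s)<\infty$; equivalently, $f,f',\dots,f^{(p)}$ are all Fourier transforms of finite measures. Put
\[
R_p(f)=R_{p,V}(f)=f(H_1)-\sum_{k=0}^{p-1}\frac1{k!}\frac{d^k}{dx^k}\bigg|_{x=0}f(H_x).
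\]
One looks for a measure $\nu_p$ such that
\begin{equation}\label{tr}
\tau[R_p(f)]=\int_\Reals f^{(p)}(t)\,d\nu_p(t).
\end{equation}
Its density $\eta_p$ is the spectral shift function of order $p$.

For $\Mcal=\BH$, the function $\eta_1$ (with $V\in\Lcal_1$) is due to Krein \cite{Krein} and $\eta_2$ to Koplienko \cite{Kop}; see \cite{CS,GPS} for later proofs in order two. Dykema and Skripka \cite{ds} reached higher orders through Cauchy transforms. Skripka \cite[Theorem 4.1]{Skripka} shortened their argument and found a second formula for $\eta_p$. Her proof takes the case $p=2$ as known, and its induction step rests on multiple operator integrals, identities for divided differences with repeated knots, and properties of basic splines. Afterwards Potapov, Skripka and Sukochev \cite{PSS} obtained $\eta_p$ for every $V\in\Lcal_p$ from deep estimates in non-commutative $L^q$-spaces. We neither use nor recover that more general existence theorem. For matrices, related trace formulas have recently been derived from the eigenvalues of matrix pencils \cite{DLV,Hein}.

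We prove the whole of \cite[Theorem 4.1]{Skripka}, including the case $p=2$ (see Theorem \ref{main}), as well as its companion for unbounded $H_0$ (see Theorem \ref{unbdd}). There are three simplifications. First, the two spline integrals in the formulas for $\eta_p$ are tails of one measure on the line, and an average over a simplex identifies this measure without operator integration (see Theorem \ref{der}). Second, the Fourier transform of $\nu_p$ is known in advance; this gives uniqueness, reality and the total mass, and for $p=2$ also existence and positivity. Third, the singular part of $\nu_2$ does not change when a trace class operator is subtracted from $V$, and so it must vanish (see Proposition \ref{two}). This replaces the $L^1$-convergence argument of \cite{GPS,Kop,PSS}, together with Krein's theorem and the continuity estimate in $V$ on which that argument depends.

Working with exponentials is an established device; see \cite{Azamov,Dostanic}, \cite[Section 3]{ds} and \cite[Section 2]{GPS}. The integration by parts that raises the order is taken from \cite{Skripka}, in the form it has in \cite[Section 2]{PSS}. We have not met the proof of Proposition \ref{two} elsewhere. Other sources are named where they are used.

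\section{Divided differences and simplices}

Let $\Sigma_n=\{u\in[0,1]^n: u_1+\dots+u_n=1\}$, and let $du$ be its uniform \emph{probability} measure. Denote by $\De^{(n-1)}_\la(f)$ the divided difference of $f$ at the knots $\la=(\la_1,\dots,\la_n)\in\Reals^n$. It is a linear combination of values of $f$ and its derivatives at the knots, and the classical Hermite--Genocchi formula (see, e.g., \cite{deBoor}) states that
\begin{equation}\label{HG}
(n-1)!\,\De^{(n-1)}_\la(f)=\int_{\Sigma_n}f^{(n-1)}(u\cdot\la)\,du,\qquad f\in C^{n-1}(\Reals).
\end{equation}

For a finite complex measure $m$ on $\Reals^n$, let $Bm$ be the image of $du\otimes m$ under the map $(u,\la)\mapsto u\cdot\la$. This measure on $\Reals$ has the same total mass as $m$, and it is supported in $[a,b]$ if $m$ is supported in $[a,b]^n$.

\begin{lemma}\label{tail}
For all but countably many $t\in\Reals$,
\[
Bm((t,\infty))=\int_{\Reals^n}\De^{(n-1)}_\la\big((\,\cdot-t)_+^{n-1}\big)\,dm(\la),
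\]
where $(\,\cdot-t)_+^0$ means $\chi_{(t,\infty)}$.
\end{lemma}

\begin{proof}
Suppose that $t$ is not one of the knots. Apply \eqref{HG} to the convolution of $(\,\cdot-t)_+^{n-1}$ with a smooth probability density supported in $[0,\varepsilon]$. As $\varepsilon\to0$, bounded convergence gives
\[
\De^{(n-1)}_\la\big((\,\cdot-t)_+^{n-1}\big)=\int_{\Sigma_n}\chi_{(t,\infty)}(u\cdot\la)\,du.
\]
Unless $t$ is an atom of a marginal of $|m|$, this holds for $|m|$-almost every $\la$, and we integrate it against $m$.
\end{proof}

\section{Traces of operator derivatives}\label{sec:traces}

In this section $k\geq2$. The value $k=1$ is also allowed when $V\in\Lcal_1$.

\subsection{Multiple spectral measures}
The setting of the main theorem is as follows.

\begin{hyp}\label{hyp}
The integer $p$ is at least $2$, and one of the following holds:
\begin{enumerate}
\item $\Mcal=\BH$;
\item $p\leq3$;
\item $\tau(I)=1$, and $V$ is free from the algebra generated by the spectral projections of $H_0$.
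\end{enumerate}
\end{hyp}

Condition (3) is what freeness of $(zI-H_0)^{-1}$ and $V$ means in \cite[Section 4]{ds}. Let $E$ be the spectral measure of $H_0$ and, for Borel sets $A_j\subseteq\Reals$, put
\begin{align*}
m_k(A_1\times\dots\times A_k)&=\tau[E(A_1)V\cdots E(A_k)V],\\
m_k^{(1)}(A_1\times\dots\times A_{k+1})&=\tau[E(A_1)V\cdots E(A_k)VE(A_{k+1})].
\end{align*}
The next fact is known \cite{ds,Pavlov}, and it is needed even to state the formulas for $\eta_p$. We include a proof; the free case is argued as in \cite{ds}.

\begin{prop}\label{meas}
If $k\leq2$, or if condition {\rm(1)} or {\rm(3)} holds, then $m_k$ and $m_k^{(1)}$ extend to finite complex Borel measures.
\end{prop}

\begin{proof}
It suffices to treat $m_k$, whose image under $\la\mapsto(\la_1,\dots,\la_k,\la_1)$ is $m_k^{(1)}$. The case $k=1$ is normality of $\tau$. For $k=2$, left and right multiplication by $E(\cdot)$ are commuting spectral measures on the Hilbert space $L^2(\Mcal,\tau)$. If $G$ is their joint spectral measure, then $m_2=\langle G(\cdot)V,V\rangle$.

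Under (1), we may take $\tau$ to be the usual trace. Realize $H_0$ as multiplication by a function $h$ on a $\sigma$-finite space $L^2(Y)$, and let $v$ be the kernel of $V$. The function $v(y_1,y_2)v(y_2,y_3)\cdots v(y_k,y_1)$ is integrable on $Y^k$, because $|v|$ is also a Hilbert--Schmidt kernel. The measure with this density is carried to $m_k$ by $y\mapsto(h(y_1),\dots,h(y_k))$.

Under (3), the formula for mixed moments of free variables \cite[Theorem 14.4]{NS} reads
\[
m_k(A_1\times\dots\times A_k)=\sum_\pi c_\pi\prod_{J\in\pi}\tau\Big[E\Big(\bigcap_{j\in J}A_j\Big)\Big],
\]
where $\pi$ runs over the non-crossing partitions of $\{1,\dots,k\}$ and $c_\pi$ depends only on $\pi$ and $V$. Each product is a power of the probability measure $\tau\circ E$, placed on a diagonal subspace of $\Reals^k$.
\end{proof}

By uniform approximation with simple functions,
\begin{equation}\label{prod}
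\tau[g_1(H_0)V\cdots g_k(H_0)V]=\int_{\Reals^k}g_1(\la_1)\cdots g_k(\la_k)\,dm_k(\la)
\end{equation}
for bounded Borel functions $g_j$, and likewise for $m_k^{(1)}$.

\subsection{Reduction of traces of derivatives to integrals over the line}
Iteration of Duhamel's formula
\[
e^{\ii sH_{x+y}}-e^{\ii sH_x}=\ii sy\int_0^1e^{\ii srH_{x+y}}Ve^{\ii s(1-r)H_x}\,dr
\]
gives the norm convergent series $e^{\ii sH_{x+y}}=\sum_{j\geq0}\frac{(\ii sy)^j}{j!}D_j(s,x)$, where
\[
D_j(s,x)=\int_{\Sigma_{j+1}}e^{\ii su_1H_x}Ve^{\ii su_2H_x}\cdots Ve^{\ii su_{j+1}H_x}\,du,
\qquad\norm{D_j(s,x)}\leq\norm{V}^j.
\]
Operator integrals are taken in the strong sense. For $f=\widehat\phi\in\Wcal_k$, dominated convergence now shows that $f(H_x)=\int e^{\ii sH_x}\,d\phi(s)$ is of class $C^k$ in norm, with
\begin{equation}\label{duh}
\frac{d^k}{dx^k}f(H_x)=\int_\Reals(\ii s)^kD_k(s,x)\,d\phi(s).
\end{equation}

The integrand defining $D_k$ has trace norm at most $\norm{V}_k^k$, by H\"older's inequality. Its trace is continuous in $(s,x,u)$, since $(s,x)\mapsto e^{\ii sH_x}V$ is continuous in $\norm{\cdot}_k$. We use without further comment that $\tau$ commutes with the integral, against a finite measure, of a $*$-strongly continuous function bounded in both $\norm{\cdot}$ and $\norm{\cdot}_1$ (see \cite[Lemma 3.10]{Azamov}).

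The following averaging argument is familiar from cyclic cohomology (cf.\ \cite{GS}). It takes the place of the computations with repeated knots in \cite{Skripka}.

\begin{lemma}\label{cyc}
For all real $s$ and $x$,
\[
\tau[D_k(s,x)]=\int_{\Sigma_k}\tau\big[e^{\ii sw_1H_x}V\cdots e^{\ii sw_kH_x}V\big]\,dw.
\]
\end{lemma}

\begin{proof}
Call the last integrand $F(w)$. By cyclicity of $\tau$, the left side is the integral over $\Sigma_{k+1}$ of $F(u_1+u_{k+1},u_2,\dots,u_k)$. Integrating out $u_1\in[0,w_1]$, where $w_1=u_1+u_{k+1}$, turns this into $\int_{\Sigma_k}kw_1F(w)\,dw$. Both $F$ and $dw$ are invariant under cyclic shifts of $w$, so $kw_1$ may be replaced by $w_1+\dots+w_k=1$.
\end{proof}

\begin{thm}\label{der}
Suppose that $m_k$ extends to a finite measure. Then $Bm_k^{(1)}$ and $Bm_k$ are the same measure $\mu_k$. It has total mass $\tau(V^k)$, and
\begin{equation}\label{mu}
\tau\left[\frac{d^k}{dx^k}\bigg|_{x=0}f(H_x)\right]=\int_\Reals f^{(k)}(t)\,d\mu_k(t),\qquad f\in\Wcal_k.
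\end{equation}
\end{thm}

\begin{proof}
Apply \eqref{prod} to exponentials. The function $s\mapsto\tau[D_k(s,0)]$ is the Fourier transform of $Bm_k^{(1)}$ by the definition of $D_k$, and of $Bm_k$ by Lemma \ref{cyc}. Its value at $0$ is $\tau(V^k)$. Taking the trace in \eqref{duh} and using Fubini's theorem gives \eqref{mu}.
\end{proof}

\begin{remark}
By \eqref{HG}, the right side of \eqref{mu} equals both
\[
k!\int_{\Reals^{k+1}}\De^{(k)}_\la(f)\,dm_k^{(1)}(\la)\quad\text{and}\quad
(k-1)!\int_{\Reals^k}\De^{(k-1)}_\la(f')\,dm_k(\la).
\]
These are the representations of \cite[Theorem 3.12]{Skripka}. Formula \eqref{duh} and Lemma \ref{cyc} hold even when $m_k$ is not a measure. They give the operator form of the same identity, $\tau\big[\frac{d^k}{dx^k}f(H_x)\big]=\tau\big[V\frac{d^{k-1}}{dx^{k-1}}f'(H_x)\big]$, in every $\Mcal$.
\end{remark}

\subsection{Traces of remainders}
Taylor's formula with integral remainder and \eqref{duh} give, for $f=\widehat\phi\in\Wcal_k$,
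\begin{equation}\label{Phi}
\begin{gathered}
\tau[R_k(f)]=\int_\Reals(\ii s)^k\Phi_k(s)\,d\phi(s),\\
\Phi_k(s)=\int_0^1\frac{(1-x)^{k-1}}{(k-1)!}\,\tau[D_k(s,x)]\,dx.
\end{gathered}
\end{equation}
The function $\Phi_k$ is bounded and continuous. When $H_0$ is bounded, we write $[a,b]$ for the convex hull of $\sigma(H_0)\cup\sigma(H_1)$.

\begin{lemma}\label{auto}
A finite complex measure $\nu$ satisfies $\tau[R_k(f)]=\int f^{(k)}\,d\nu$ for all $f\in\Wcal_k$ if and only if $\widehat\nu=\Phi_k$. Such a measure is unique, is real, and has total mass $\tau(V^k)/k!$. If $H_0$ is bounded, then $\nu$ is supported in $[a,b]$ and the formula also holds for all $f\in C^\infty(\Reals)$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{Phi} and Fubini's theorem. For necessity, take $f(t)=e^{\ii st}$ with $s\neq0$, and use continuity at $s=0$. The next three claims follow because $\widehat\nu$ determines $\nu$, $D_k(-s,x)=D_k(s,x)^*$, and $D_k(0,x)=V^k$.

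Let $H_0$ be bounded. If $f$ vanishes near $[a,b]$, then $f(H_x)=0$ for $x=1$ and for $x$ near $0$, so $R_k(f)=0$. Hence the $k$th distributional derivative of $\nu$ vanishes off $[a,b]$. On each complementary half-line $\nu$ therefore has a polynomial density, which is zero since $\nu$ is finite. Finally, multiplying $f\in C^\infty(\Reals)$ by a smooth cutoff equal to $1$ near $[a,b]$ puts it in $\Wcal_k$ and changes neither side of the formula.
\end{proof}

\begin{prop}\label{two}
There is a finite, positive, absolutely continuous measure $\nu_2$ with $\widehat{\nu_2}=\Phi_2$.
\end{prop}

\begin{proof}
By Lemma \ref{cyc},
\[
\Phi_2(s)=\int_0^1\!\!\int_0^1(1-x)\,\tau\big[e^{\ii swH_x}Ve^{\ii s(1-w)H_x}V\big]\,dw\,dx.
\]
For fixed $w$ and $x$, the trace equals $\langle T_sV,V\rangle$, where $T_sX=e^{\ii swH_x}Xe^{\ii s(1-w)H_x}$ is a unitary group on $L^2(\Mcal,\tau)$. Thus $\Phi_2$ is positive definite. By Bochner's theorem it is the Fourier transform of a positive measure $\nu_2=\nu_{2,V}$, of mass $\tau(V^2)/2$.

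For $\varepsilon>0$, split $V=U+W$ with $U=V\chi_{[-\varepsilon,\varepsilon]}(V)$. Then $W\in\Lcal_1$, since $|W|\leq V^2/\varepsilon$. The first derivative is linear in the perturbation, so for $f(t)=e^{\ii st}$,
\[
R_{2,V}(f)-R_{2,U}(f)=\int_0^1\frac{d}{dy}e^{\ii s(H_0+U+yW)}\,dy-\frac{d}{dy}\bigg|_{y=0}e^{\ii s(H_0+yW)}.
\]
Take traces, using \eqref{duh} and Lemma \ref{cyc} with $k=1$ and perturbation $W$, and divide by $\ii s$. We get
\begin{equation}\label{diff}
\ii s\big(\widehat{\nu_{2,V}}(s)-\widehat{\nu_{2,U}}(s)\big)
=\int_0^1\tau\big[e^{\ii s(H_0+U+yW)}W\big]\,dy-\tau\big[e^{\ii sH_0}W\big],
\end{equation}
which also holds at $s=0$. Writing the last factor in each trace as $W_+-W_-$ exhibits the right side as a difference of continuous positive definite functions. It is therefore the Fourier transform of a finite measure.

Thus \eqref{diff} says that the distributional derivative of $\nu_{2,V}-\nu_{2,U}$ is a finite measure, so $\nu_{2,V}-\nu_{2,U}$ has a density (of bounded variation). Consequently, for every Borel set $N$ of Lebesgue measure zero,
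\[
0\leq\nu_{2,V}(N)=\nu_{2,U}(N)\leq\tau(U^2)/2.
\]
The right side tends to $0$ with $\varepsilon$, and hence $\nu_{2,V}(N)=0$.
\end{proof}

\section{The spectral shift measures of higher order}

Let $\Rfr$ be the set of rational functions without real poles, and let $\Rfr_b$ consist of those that are bounded on $\Reals$.

\begin{thm}\label{main}
Let Hypothesis \ref{hyp} hold and let $H_0$ be bounded.
\begin{enumerate}
\item Exactly one finite measure $\nu_p$ satisfies \eqref{tr} for all $f\in\Wcal_p\cup\Rfr$. It is real and absolutely continuous.
\item For almost every $t$, its density is
\begin{align}
\eta_p(t)&=\frac{\tau(V^{p-1})}{(p-1)!}-\nu_{p-1}((-\infty,t))\nonumber\\
&\qquad-\frac1{(p-1)!}\int_{\Reals^p}\De^{(p-1)}_\la\big((\,\cdot-t)_+^{p-1}\big)\,dm^{(1)}_{p-1}(\la)\label{eta1}\\
&=\frac{\tau(V^{p-1})}{(p-1)!}-\nu_{p-1}((-\infty,t))\nonumber\\
&\qquad-\frac1{(p-1)!}\int_{\Reals^{p-1}}\De^{(p-2)}_\la\big((\,\cdot-t)_+^{p-2}\big)\,dm_{p-1}(\la).\label{eta2}
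\end{align}
\item The support of $\nu_p$ lies in the convex hull $[a,b]$ of $\sigma(H_0)\cup\sigma(H_0+V)$, and $\nu_p(\Reals)=\tau(V^p)/p!$.
\end{enumerate}
\end{thm}

\begin{remark}
This is \cite[Theorem 4.1]{Skripka}; everything but \eqref{eta1} first appeared in \cite{ds}. For $p=2$, part (2) involves $\tau(V)$, $\nu_1$ and $m_1$, so it presupposes $V\in\Lcal_1$. In that case $\Phi_1(s)=\int_0^1\tau[e^{\ii sH_x}V]\,dx$ is the Fourier transform of a finite measure, for the reason given after \eqref{diff}, and Lemma \ref{auto} identifies this measure as $\nu_1$. Parts (1) and (3) need no such assumption.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{auto}, parts (1) and (3) follow once \eqref{tr} holds on $\Wcal_p$ with some integrable density. Proposition \ref{two} provides one for $p=2$.

Let $p=k+1\geq3$ and assume (1) and (3) in order $k$. Proposition \ref{meas} applies to $m_k$ in each case of Hypothesis \ref{hyp}, so Theorem \ref{der} provides $\mu_k$. The finite measure
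\[
\rho=\nu_k-\frac1{k!}\,\mu_k
\]
is supported in $[a,b]$ and has total mass zero. Hence $\eta_p(t):=\rho((t,\infty))$ is bounded and vanishes off $[a,b]$. For $f\in\Wcal_p$, formula \eqref{mu} and an integration by parts give
\begin{equation}\label{step}
\begin{split}
\tau[R_p(f)]&=\tau[R_k(f)]-\frac1{k!}\,\tau\left[\frac{d^k}{dx^k}\bigg|_{x=0}f(H_x)\right]\\
&=\int_\Reals f^{(k)}\,d\rho=\int_\Reals f^{(p)}(t)\,\eta_p(t)\,dt.
\end{split}
\end{equation}
This proves (1) and (3). For almost every $t$,
\[
\eta_p(t)=\frac{\tau(V^k)}{k!}-\nu_k((-\infty,t))-\frac1{k!}\,\mu_k((t,\infty)).
\]
Since $\mu_k=Bm_k^{(1)}=Bm_k$, Lemma \ref{tail} turns this into \eqref{eta1} and \eqref{eta2}. When $V\in\Lcal_1$, the same step with $k=1$ proves (2) for $p=2$.
\end{proof}

The same step also yields \cite[Theorem 4.3]{Skripka}.

\begin{thm}\label{unbdd}
Let $p=3$, with $\Mcal$ arbitrary and $H_0$ possibly unbounded. Then \eqref{eta1} and \eqref{eta2} define the same function $\eta_3\in L^\infty(\Reals)$, and
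\[
\tau[R_3(f)]=\int_\Reals f'''(t)\,\eta_3(t)\,dt,\qquad f\in C_c^3(\Reals)\cup\Rfr_b.
\]
\end{thm}

\begin{proof}
The finite measures $\nu_2$ and $\mu_2$ were constructed without assuming $H_0$ bounded. Put $\rho=\nu_2-\mu_2/2$ and $\eta_3(t)=\rho((t,\infty))$. This function is bounded, and it satisfies \eqref{eta1} and \eqref{eta2} almost everywhere, as before.

We have $C_c^3(\Reals)\subset\Wcal_2$ by Plancherel's theorem and the Cauchy--Schwarz inequality, and $\Rfr_b\subset\Wcal_2$ by partial fractions. So the first two equalities in \eqref{step} hold with $k=2$. For these functions $f'''$ is integrable and $f''(\la)=\int_{-\infty}^\la f'''(t)\,dt$, so Fubini's theorem gives the third.
\end{proof}

\end{document}
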